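\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Existence of $*$-logarithms]{On the existence of logarithms of quaternionic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonvanishing slice--regular function need not have a $*$-logarithm. We give a necessary and sufficient condition for one to exist, on every axially symmetric domain and with no assumption on the zeroes of the vectorial part. On a basic domain the obstruction consists of one integer for each nonreal isolated zero, up to a common shift, and all values of these integers occur. We also prove that every finite product of $*$-exponentials is a product of two, and that on every domain the $*$-exponentials form a closed, nowhere dense subset of these products. At the end we exhibit an entire function which satisfies the known necessary condition and has no $*$-logarithm.
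\end{abstract}

\maketitle

\section{Introduction}

Let $\H$ be the algebra of quaternions, $\bS$ its sphere of imaginary units, and $\SR(\Omega)$ the algebra of slice--regular functions on an axially symmetric domain $\Omega\subseteq\H$, with the $*$-product. The $*$-exponential
\[
\exp_*f=\sum_{n\ge0}\frac{f^{*n}}{n!},
\]
introduced in \cite{CSS} and studied in \cite{AdF}, maps $\SR(\Omega)$ into the group $\SR^*(\Omega)$ of nonvanishing functions. A solution $f\in\SR(\Omega)$ of $\exp_*f=g$ is a \emph{$*$-logarithm} of $g$. In this paper we determine which functions have one.

Write $g=g_0+g_v$ as the sum of its scalar and vectorial parts, and let $g^s$ be its symmetrization. Gentili, Prezelj and Vlacci \cite{GPV} organized the problem by the vectorial class $\omega=[g_v]$ and by the set $Z(\omega)$ of zeroes of $g_v$ that remain once the real and spherical ones are divided out. Their main theorem concerns \emph{basic} domains, those whose slices have simply connected components. It settles the slice--preserving case, and it provides a $*$-logarithm when $Z(\omega)$ is empty or meets every sphere of $\Omega$. When $Z(\omega)$ is discrete and nonempty it gives a sufficient condition only: $g_0/\sqrt{g^s}$ should omit $(-\infty,-1]$, the root being positive on the real axis. A second theorem in \cite{GPV} treats a single zero on a basic domain without real points.

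Our approach is to replace $g$ by a scalar function on a curve. Let $D\subseteq\C=\R+\iota\R$ be the domain of the stem functions, and let $\omega\neq[0]$. This class has a representative $w$ with neither real nor spherical zeroes, and the functions $a+bw$, with $a,b$ slice--preserving, form a commutative algebra $\SR_\omega(\Omega)$. Let $\Delta$ be the stem function of $w^s$, and set
\[
X=\{(z,t)\in D\times\C:\ t^2+\Delta(z)=0\},\qquad \sigma(z,t)=(\bar z,\bar t).
\]
To $g=a+bw$ we attach the function $\hat g(z,t)=a(z)+b(z)t$. It belongs to the algebra $C_\sigma(X)$ of continuous functions $\varphi\colon X\to\C$ with $\varphi\circ\sigma=\overline\varphi$. A superscript $*$ on an algebra denotes its nonvanishing elements. The main theorem, proved in Section~\ref{global}, is the following.

\begin{theo}\label{main}
Let $\Omega\subseteq\H$ be any axially symmetric domain and let $g\in\SR^*(\Omega)$.
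\begin{enumerate}
\item[$(a)$] If $g_v^s\equiv0$, then $g$ has a $*$-logarithm if and only if $g^s$ has a slice--preserving logarithm.
\item[$(b)$] Let $g\in\SR_\omega(\Omega)$ with $\omega\ne[0]$. Unless $g_v\equiv0$, all $*$-logarithms of $g$ lie in $\SR_\omega(\Omega)$. The map $f\mapsto\hat f$ is a bijection from the $*$-logarithms of $g$ in $\SR_\omega(\Omega)$ onto the logarithms of $\hat g$ in $C_\sigma(X)$. These exist if and only if both of the following conditions hold:
\begin{enumerate}
\item[(i)] $\hat g$ has winding number zero along every closed path in $X$;
\item[(ii)] if $X$ is connected, then for one (equivalently, every) path $\gamma\colon[0,1]\to X$ with $\gamma(1)=\sigma(\gamma(0))$, a continuous argument $\alpha$ of $\hat g\circ\gamma$ satisfies $\alpha(0)+\alpha(1)\in4\pi\Z$.
\end{enumerate}
\item[$(c)$] For every $\omega\neq[0]$, all the obstructions in $(b)$ occur: $g\mapsto\hat g$ induces an isomorphism of groups
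\[
\SR^*_\omega(\Omega)/\exp_*\SR_\omega(\Omega)\ \cong\ C^*_\sigma(X)/\exp C_\sigma(X).
\]
\end{enumerate}
\end{theo}

In the case left open in \cite{GPV} the criterion takes an explicit form. One continues the angle $\theta=\arccos(g_0/\sqrt{g^s})$ from a base point to each zero of $\omega$, along paths specified in Section~\ref{basic}. At the $n$-th zero it reaches a value $\pi m_n$, and we call the integers $m_n$ the \emph{indices} of $g$.

\begin{theo}\label{indices}
Let $\Omega$ be a basic domain and let $Z(\omega)$ be discrete and nonempty, finite or infinite. Set
\[
\Lambda=\begin{cases}\Z\cdot(2,2,\dots)&\text{if }\Omega\cap\R\ne\varnothing,\\ \Z\cdot(1,1,\dots)&\text{if }\Omega\cap\R=\varnothing.\end{cases}
\]
A function $g\in\SR^*_\omega(\Omega)$ has a $*$-logarithm in $\SR_\omega(\Omega)$ if and only if $(m_n)\in\Lambda$. Every family of integers is the family of indices of some $g$, and
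\[
\SR^*_\omega(\Omega)/\exp_*\SR_\omega(\Omega)\cong\Z^{Z(\omega)}/\Lambda .
\]
\end{theo}

With $N$ zeroes, this group is $\Z^{N-1}\oplus\Z/2\Z$ if $\Omega$ meets the real axis and $\Z^{N-1}$ otherwise. When no $*$-logarithm exists, one may ask how many $*$-exponentials are needed to represent $g$, and whether a single one can at least approximate it. Both questions are answered in Section~\ref{products}.

\begin{theo}\label{two}
Let $\Omega$ be any axially symmetric domain. For $g\in\SR^*(\Omega)$ the following are equivalent:
\begin{enumerate}
\item[$(a)$] $g$ is a $*$-product of finitely many $*$-exponentials;
\item[$(b)$] $g$ is a $*$-product of two $*$-exponentials;
\item[$(c)$] $g^s$ has a slice--preserving logarithm.
\end{enumerate}
On a basic domain they hold for every $g\in\SR^*(\Omega)$.
\end{theo}

\begin{theo}\label{closed}
Let $\Omega$ be any axially symmetric domain.
\begin{enumerate}
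\item[$(a)$] A function $g\in\SR^*(\Omega)$ has a $*$-logarithm if and only if it has a $*$-root of order $2^k$ for every $k\geq1$.
\item[$(b)$] For locally uniform convergence, $\exp_*\SR(\Omega)$ is closed in $\SR^*(\Omega)$, and it is nowhere dense in the group of functions described in Theorem~\ref{two}. In particular the number two in that theorem is optimal on every domain.
\end{enumerate}
\end{theo}

Besides \cite{GPV}, the closest work is that of Altavilla and de Fabritiis \cite{AdF1}. They found a necessary condition on the values of $g_0/\sqrt{g^s}$ at the isolated zeroes. They also proved existence for finitely many zeroes on a ball, on $\H$ or on a solid torus, under connectedness and convexity hypotheses. Their necessary condition is the reduction modulo $2$ of the one in Theorem~\ref{indices}, so it is not sufficient when there are at least two zeroes. Altavilla and Mongodi \cite{AM} studied the exponential as a covering map, by means of a double cover, away from the zeroes of $g_v^s$. The curve $X$ is the classical spectral curve of a $2\times2$ matrix function, and it keeps those zeroes as branch points or singular points. Prezelj and Vlacci \cite{PV} constructed global minimal representatives and wrote down the exponential sheaf sequence for $\SR_\omega$. Theorem~\ref{main}$(c)$ computes the corresponding obstruction, in the spirit of the Arens--Royden theorem \cite{R}. For domains without real points, Theorem~\ref{two} follows from the work of Kutzschebauch and Studer \cite{KS} on holomorphic matrices. We use their result, and what is new there is the case of domains meeting the real axis.

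\section{Preliminary results}\label{prelim}

We refer to \cite{GP,GSS} for the facts recalled here. Let $\H_\C=\H+\iota\H$, where $\iota$ is central and $\iota^2=-1$, with the conjugation $\overline{p+\iota q}=p-\iota q$. Its center is $\C=\R+\iota\R$. For an axially symmetric domain $\Omega$ put
\[
D=\{x+\iota y:\ x+\bS y\subset\Omega\},\qquad D^\pm=\{z\in D:\ \pm\Im z>0\}.
\]
Either $D$ is connected and meets $\R$, and $\Omega$ is a \emph{slice domain}, or $D$ has the two components $D^\pm$, and $\Omega$ is a \emph{product domain}. The domain $\Omega$ is \emph{basic} if the components of $D$ are simply connected.

Write $F^\#(z)=\overline{F(\bar z)}$, and call $F$ \emph{symmetric} if $F^\#=F$. Slice--regular functions $f$ on $\Omega$ correspond to symmetric holomorphic maps $F\colon D\to\H_\C$, their \emph{stem functions}, by
\[
F(x+\iota y)=p+\iota q,\qquad f(x+Iy)=p+Iq\quad(I\in\bS).
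\]
This correspondence preserves locally uniform convergence, and it turns the $*$-product and $\exp_*$ into the pointwise product and exponential. We denote stem functions by capital letters. Slice--preserving functions are those with $\C$-valued stem functions, and we use the same letter for both. On a product domain, every holomorphic map $D^+\to\H_\C$ extends by reflection to a unique stem function.

A \emph{vector} is an element of $\C i+\C j+\C k$. For $F=F_0+F_1i+F_2j+F_3k=F_0+F_v$ set $F^s=F_0^2+F_1^2+F_2^2+F_3^2$. There is an isomorphism $\H_\C\cong M_2(\C)$ under which $2F_0$ is the trace and $F^s$ is the determinant. In particular
\begin{equation}\label{norm}
(FG)^s=F^sG^s,\qquad F_v^2=-F_v^s,\qquad(\exp F)^s=e^{2F_0}.
\end{equation}
For vectors $A,B$ we have $AB=-\langle A,B\rangle+A\wedge B$, with the $\C$-bilinear scalar and vector products. Hence $A$ and $B$ commute if and only if they are linearly dependent over $\C$. They anticommute if and only if $\langle A,B\rangle=0$, and in that case $AB$ is a vector.

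The function $f$ has a zero on $x+\bS y$ if and only if $F^s(x+\iota y)=0$. It vanishes on the whole sphere if $F(x+\iota y)=0$, and otherwise at one point at most. Thus $g\in\SR^*(\Omega)$ if and only if $G^s$ has no zeroes, and then $G^s>0$ on $D\cap\R$.

\begin{lemma}\label{scalar}
For $g\in\SR^*(\Omega)$, the function $g^s$ has a slice--preserving logarithm if and only if $G^s$ has winding number zero along every closed path in $D$.
\end{lemma}

\begin{proof}
The condition means that $G^s$ has a holomorphic logarithm. On a slice domain, choose the one that is real at a real point; it is symmetric. On a product domain, choose any on $D^+$ and reflect it.
\end{proof}

We shall use the theorems of Runge and Weierstrass and the solvability of the additive Cousin problem and of $\partial u/\partial\bar z=\beta$, which hold on every open subset of $\C$ \cite[Chapter I]{Ho}. Since $\partial(u^\#)/\partial\bar z=(\partial u/\partial\bar z)^\#$, a symmetric $\beta$ admits a symmetric solution, namely $(u+u^\#)/2$.

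\section{The curve of a vectorial class}

\begin{definition}
A vectorial function $w\in\SR(\Omega)$ is \emph{minimal} if its stem function $W$ has no zeroes. A \emph{vectorial class} $\omega\ne[0]$ is given by a minimal $w$, up to a nonvanishing slice--preserving factor. We set $Z(\omega)=w^{-1}(0)$ and $\SR_\omega(\Omega)=\{a+bw: a,b\text{ slice--preserving}\}$.
\end{definition}

These are the classes of \cite{GPV}, since each of those has a global minimal representative \cite{PV}. We only need that every $g_v\not\equiv0$ is a slice--preserving multiple of a minimal function, and this can be seen directly. The common zeroes of $G_1,G_2,G_3$ form a symmetric divisor on $D$. Let $\rho_1$ be holomorphic on $D$, with the part of this divisor lying in $D^+$ as its divisor. Let $\rho_0$ be the Weierstrass product for the real part of the divisor on the domain $\C\setminus(\R\setminus D)$; it involves only real data, so it is symmetric. Then $W=G_v/(\rho_0\rho_1\rho_1^\#)$ is symmetric, holomorphic and nowhere zero.

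Fix $\omega\neq[0]$ and $W$, and put $\Delta=W^s$ and $Z=\Delta^{-1}(0)$. Then $W^2=-\Delta$, and $\Delta>0$ on $D\cap\R$. The points of $Z(\omega)$ correspond bijectively to those of $Z\cap D^+$. Either $Z$ is discrete, or $\Delta\equiv0$ and $\Omega$ is a product domain.

Define $X$ and $\sigma$ as in the Introduction. Replacing $W$ by $uW$ changes them only by the homeomorphism $(z,t)\mapsto(z,u(z)t)$. For an open set $V\subseteq D$, let $X_V$ be the part of $X$ over $V$, and let
\[
\cR(V)=\{a+bW:\ a,b\colon V\to\C\text{ holomorphic}\}.
\]
For $F=a+bW$ put $\hat F(z,t)=a(z)+b(z)t$. Since $1$ and $W(z)$ are linearly independent and $t^2=-\Delta(z)=W(z)^2$, this defines an algebra homomorphism, and
\begin{equation}\label{hat}
\widehat{\exp F}=e^{\hat F},\qquad \widehat{F^\#}=\overline{\hat F\circ\sigma},\qquad \hat F(z,t)\hat F(z,-t)=F^s(z).
\end{equation}
The symmetric elements of $\cR(D)$ are the stem functions of the elements of $\SR_\omega(\Omega)$, and for them $\hat f=\hat F$.

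\begin{lemma}\label{commute}
Let $g\in\SR_\omega(\Omega)$ with $g_v\not\equiv0$. Every $f\in\SR(\Omega)$ that commutes with $g$ lies in $\SR_\omega(\Omega)$. This applies to all $*$-logarithms and all $*$-roots of $g$.
\end{lemma}

\begin{proof}
We have $F_v\wedge W=0$ outside the discrete zero set of $G_v$, hence everywhere. As $W$ has no zeroes, $F_v=bW$ for a unique $b$, which is holomorphic and symmetric.
\end{proof}

\begin{lemma}\label{components}
Either $X$ is connected, and then $\Omega$ is a slice domain, or $\sigma$ maps no component of $X$ to itself.
\end{lemma}

\begin{proof}
The analytic set $X$ is locally path connected, and its projection to $D$ is open and proper. So each component of $X$ projects onto a component of $D$. On a product domain, $\sigma$ exchanges $X_{D^+}$ and $X_{D^-}$. On a slice domain, a disconnected $X$ has exactly two components, each containing one of the points $(x,\pm\iota\sqrt{\Delta(x)})$ over a real $x\in D$. These two points are exchanged by $\sigma$.
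\end{proof}

\section{Local definition of $\log_*$}

Local $*$-logarithms were constructed in \cite{GPV}. We need a form of this construction in which the branch is prescribed on $X$.

\begin{proposition}\label{lift}
Let $V\subseteq D$ be open and $G\in\cR(V)$, and let $\ell\colon X_V\to\C$ be continuous with $e^\ell=\hat G$. There is a unique $F\in\cR(V)$ such that $\exp F=G$ and $\hat F=\ell$.
\end{proposition}

\begin{proof}
The difference $E=a+bW$ of two solutions satisfies $\exp E=1$ and $\hat E=0$. The latter gives $a=0$ and $b^2\Delta=0$, so $E^2=0$. Hence $1=\exp E=1+E$ and $E=0$. By uniqueness, it suffices to construct $F$ near each $z_0\in V$.

\emph{Case 1: $\Delta(z_0)\ne0$.} Choose a holomorphic root $t(z)$ of $-\Delta(z)$ near $z_0$. The functions $\ell_\pm(z)=\ell(z,\pm t(z))$ are continuous logarithms of holomorphic functions, hence holomorphic. Put
\[
F=\frac{\ell_++\ell_-}2+\frac{\ell_+-\ell_-}{2t}\,W .
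\]
Then $\hat F=\ell$ and $\widehat{\exp F}=\hat G$. Since $t\neq0$, it follows that $\exp F=G$.

\emph{Case 2: $\Delta(z_0)=0$.} Put $\ell_0=\ell(z_0,0)$ and $M=e^{-\ell_0}G-1$. Then $M(z_0)$ is a multiple of $W(z_0)$, so $M(z_0)^2=0$. Near $z_0$ we therefore have $\|M^2\|<1/2$ in a matrix norm, and
\[
F=\ell_0+\sum_{n\ge1}\frac{(-1)^{n-1}}nM^n
\]
converges uniformly to a local section of $\cR$ with $\exp F=G$. The continuous function $\hat F-\ell$ takes values in $2\pi\iota\Z$ and vanishes at $(z_0,0)$, the only point of $X$ over $z_0$. So it vanishes over a neighbourhood of $z_0$.
\end{proof}

\section{Global definition of $\log_*$ and proof of Theorem \ref{main}}\label{global}

\subsection{Proof of Theorem \ref{main} $(a)$}
Necessity follows from \eqref{norm}. Conversely, let $G^s=e^{2h}$ with $h$ scalar, holomorphic and symmetric. Since $G^s=G_0^2$, we have $G_0=\pm e^h$, and by symmetry the sign is the same on all of $D$. If $G_v\equiv0$, then $h$ or $h+\pi i$ is a symmetric logarithm of $G$. If $G_v\not\equiv0$, then $\Delta\equiv0$ and $\Omega$ is a product domain. Adding $\pm\pi\iota$ to $h$ on $D^\pm$ if necessary, we may assume $G_0=e^h$. As $G_v^2=0$, we get $\exp(h+G_v/G_0)=G$. \qed

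\subsection{Proof of Theorem \ref{main} $(b)$}
The first assertion is Lemma~\ref{commute}. If $f\in\SR_\omega(\Omega)$ is a $*$-logarithm of $g$, then $\hat f\in C_\sigma(X)$ is a logarithm of $\hat g$ by \eqref{hat}. Conversely, let $\ell\in C_\sigma(X)$ satisfy $e^\ell=\hat g$. Proposition~\ref{lift} gives a unique $F\in\cR(D)$ with $\exp F=G$ and $\hat F=\ell$. By \eqref{hat}, $F^\#$ has the same two properties, so $F^\#=F$. This proves the bijection.

If such an $\ell$ exists, (i) is clear. Moreover, any continuous argument along $\gamma$ has the form $\alpha=\Im\ell\circ\gamma+2\pi k$, and so $\alpha(0)+\alpha(1)=4\pi k$. Thus (ii) holds for every path.

Now assume (i), so that $\hat g$ has a continuous logarithm on each component of $X$. If $X$ is disconnected, Lemma~\ref{components} shows that $\sigma$ groups the components in pairs. We choose a logarithm on one member of each pair and extend it by $\ell\circ\sigma=\overline\ell$. If $X$ is connected, a continuous logarithm $\ell$ satisfies
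\[
\ell\circ\sigma-\overline\ell=2\pi\iota m
\]
for some $m\in\Z$. Condition (ii), for any one path, says that $m$ is even. Then $\ell-\pi\iota m$ is a logarithm of $\hat g$ in $C_\sigma(X)$. \qed

\begin{remark}
If $m$ is odd, then $\ell-\pi\iota m$ is a logarithm of $-\hat g$. So when $X$ is connected and (i) holds, exactly one of $g$ and $-g$ has a $*$-logarithm in $\SR_\omega(\Omega)$.
\end{remark}

\subsection{Proof of Theorem \ref{main} $(c)$}
The induced homomorphism is injective by $(b)$. To prove that it is surjective, take $\varphi\in C^*_\sigma(X)$. Cover $D$ by discs $V_\lambda$, each of them centered on $\R$ or disjoint from $\R$, in such a way that the mirror image of $V_\lambda$ is a member $V_{\lambda'}$ of the covering. If the discs are small enough, $\varphi$ has a continuous logarithm $\ell_\lambda$ on each $X_{V_\lambda}$. We can arrange that $\ell_{\lambda'}=\overline{\ell_\lambda\circ\sigma}$. This is possible also when $\lambda'=\lambda$, because over a small disc centered on $\R$ the curve consists of two discs exchanged by $\sigma$.

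By Proposition~\ref{lift} there are unique $F_{\lambda\mu}\in\cR(V_\lambda\cap V_\mu)$ with
\[
\exp F_{\lambda\mu}=1,\qquad \hat F_{\lambda\mu}=\ell_\lambda-\ell_\mu .
\]
By uniqueness they form an additive cocycle, and $F_{\lambda'\mu'}=F_{\lambda\mu}^\#$. Solving the Cousin problem for the two coefficients gives $F_{\lambda\mu}=F_\lambda-F_\mu$ with $F_\lambda\in\cR(V_\lambda)$. After replacing $F_\lambda$ by $(F_\lambda+F_{\lambda'}^\#)/2$, we have $F_{\lambda'}=F_\lambda^\#$. The maps $\exp F_\lambda$ then glue to the stem function of some $g\in\SR_\omega^*(\Omega)$. The functions $\ell_\lambda-\hat F_\lambda$ glue to some $\ell\in C_\sigma(X)$, and $\varphi=\hat g\,e^\ell$. \qed

\section{The case of isolated nonreal zeroes on a basic domain}\label{basic}

\subsection{Definition of the indices}
Let $\Omega$ be basic, and let $Z\cap D^+=\{z_1,z_2,\dots\}$ be discrete and nonempty. Put $D_0=D$ for a slice domain and $D_0=D^+$ for a product domain. A conformal change of variable commuting with conjugation does not affect the problem. By the Riemann mapping theorem we may therefore assume that $D_0$ is convex.

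Fix a point $p\in D_0\setminus Z$, real if $\Omega$ is a slice domain, which lies on none of the countably many lines joining two of the points $z_n$. Fix also a germ $\delta=\sqrt\Delta$ at $p$. On a slice domain this germ is symmetric, since $\Delta(p)>0$.

Let $g\in\SR^*_\omega(\Omega)$ and $G=a+bW$. By Lemma~\ref{scalar}, $G^s=a^2+b^2\Delta=e^{2h}$ with $h$ symmetric. Choose a holomorphic germ $\theta$ at $p$ with $e^{\iota\theta}=e^{-h}(a+\iota b\delta)$, that is,
\begin{equation}\label{angle}
\cos\theta=e^{-h}a,\qquad\sin\theta=e^{-h}b\,\delta .
\end{equation}
The germs $\delta$ and $\theta$ continue analytically along every path in $D_0\setminus Z$. Along the segment $[p,z_n]$ the function $e^{-h}(a+\iota b\delta)$ is continuous and nonvanishing, and it equals $\pm1$ at $z_n$. So $\theta$ has a limit at $z_n$, which is a multiple of $\pi$.

\begin{definition}
The \emph{index} of $g$ at $z_n$ is the integer
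\[
m_n=\frac1\pi\lim_{z\to z_n}\theta(z)=\frac1\pi\left(\theta(p)+\int_{[p,z_n]}\frac{a\,d(b\delta)-b\delta\,da}{G^s}\right).
\]
\end{definition}

On a slice domain $h$ is unique, and $\theta$ is symmetric and unique up to $2\pi\Z$. On a product domain $h|_{D^+}$ is unique up to $\pi\iota\Z$, so $\theta$ is unique up to $\pi\Z$. In both cases the possible choices change $(m_n)$ exactly by the elements of $\Lambda$. Since $G^s$ and $a+\iota b\delta=\hat G(z,\iota\delta)$ are multiplicative in $G$, the indices define a homomorphism
\[
\SR^*_\omega(\Omega)\longrightarrow\Z^{Z(\omega)}/\Lambda .
\]

\subsection{Proof of Theorem \ref{indices}}
We first determine the kernel. If $G=\exp(c+eW)$ with $c,e$ scalar and symmetric, we may take $h=c$ and $\theta=e\delta$, and all the indices vanish.

Conversely, let $(m_n)\in\Lambda$, and choose $h$ and $\theta$ so that all $m_n=0$. Write $\arcsin x=x\Psi(x^2)$, with $\Psi$ holomorphic near $0$. At points of $[p,z_n)$ close to $z_n$, formula \eqref{angle} gives
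\[
\theta/\delta=e^{-h}b\,\Psi(e^{-2h}b^2\Delta),
\]
and the right side is holomorphic in a full neighbourhood of $z_n$. Hence the germ $\theta/\delta$ at $p$ is unchanged by continuation along the loop that follows $[p,z_n)$, turns once around $z_n$ and comes back. On a slice domain the germ is symmetric, so the same holds for $\bar z_n$.

These loops generate $\pi_1(D_0\setminus Z,p)$. Indeed, any loop lies in a relatively compact convex open subset of $D_0$, which contains $p$ and only finitely many points of $Z$. Therefore $\theta/\delta$ extends to a single--valued function on $D_0\setminus Z$, and then holomorphically to $D_0$. The map
\begin{equation}\label{formula}
F=h+\frac\theta\delta\,W
\end{equation}
satisfies $\exp F=e^h(\cos\theta+\sin\theta\,W/\delta)=G$ near $p$, hence on $D_0$. On a slice domain it is symmetric, and on a product domain we extend it by reflection. Thus \eqref{formula} is the stem function of a $*$-logarithm of $g$.

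It remains to realize a given family of integers $(m_n)$. Consider the slits
\[
\Gamma_n=\{p+s(z_n-p):s\ge1\}\cap D_0,
\]
together with their mirror images if $\Omega$ is a slice domain. They are closed in $D_0$ and pairwise disjoint. They form a locally finite family: if $\Gamma_n$ meets a compact set $K\subset D_0$, then $z_n$ lies in the convex hull of $K\cup\{p\}$. Their complement $D'$ in $D_0$ is open and starlike with respect to $p$, so $\delta$ extends to $D'$.

Choose a smooth real function $\chi$ on $D_0$ equal to $\pi m_n$ near $\Gamma_n$ for every $n$, and symmetric if $\Omega$ is a slice domain. On $D'$ put
\[
C=\exp\Big(\frac\chi\delta W\Big)=\cos\chi+\frac{\sin\chi}\delta\,W,\qquad\beta=\frac1\delta\frac{\partial\chi}{\partial\bar z}.
\]
Near $\Gamma_n$, and near its mirror image on a slice domain, we have $C=(-1)^{m_n}$ and $\beta=0$. So both extend smoothly to $D_0$, and $\partial C/\partial\bar z=\beta WC$. Solve $\partial u/\partial\bar z=\beta$ on $D_0$, with $u$ symmetric on a slice domain. Then $G=\exp(-uW)\,C$ is holomorphic and $G^s=1$, so $G$ defines an element of $\SR_\omega^*(\Omega)$. For it we can take $h=0$ and $\theta=\chi-u\delta$ on $D'$, and $\theta$ tends to $\pi m_n$ at $z_n$. \qed

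\begin{remark}
The sufficient condition of \cite{GPV} is needed only on the segments $[p,z_n]$. If $\cos\theta$ omits $(-\infty,-1]$ there, then $\Re\theta$ never equals an odd multiple of $\pi$, so all indices are equal and even. On the other hand $(-1)^{m_n}=e^{-h(z_n)}G_0(z_n)$, so the necessary condition of \cite{AdF1} records only the parities of the indices.
\end{remark}

The next corollary shows that the cases of unconditional existence found in \cite{GPV} are the only ones.

\begin{corollary}
Let $\Omega$ be an axially symmetric domain and $\omega\ne[0]$. Every $g\in\SR_\omega^*(\Omega)$ has a $*$-logarithm in $\SR_\omega(\Omega)$ if and only if $\Omega$ is basic and one of the following holds: $Z(\omega)$ is empty; $Z(\omega)$ meets every sphere of $\Omega$; $\Omega$ is a product domain and $Z(\omega)$ is a single point.
\end{corollary}

\begin{proof}
If $\Omega$ is not basic, some positively oriented Jordan curve in $D$ surrounds a point $c\notin D$. For $G=(z-c)(z-\bar c)$, the function $G^s$ has positive winding number along this curve, so $g$ has no $*$-logarithm by \eqref{norm}. Let $\Omega$ be basic. If $Z=\varnothing$ or $Z=D$, then $X$ is disconnected with simply connected components, and Theorem~\ref{main}$(b)$ applies. The remaining cases follow from Theorem~\ref{indices}.
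\end{proof}

\section{Products and limits of $*$-exponentials}\label{products}

\subsection{Proof of Theorem \ref{two}}
We use the following result.

\begin{proposition}[{\cite[Proposition 1]{KS}}]\label{KS}
Let $Y$ be an open Riemann surface and let $A\colon Y\to SL_2(\C)$ be holomorphic, with distinct eigenvalues at some point. Then $A=BC$ for holomorphic maps $B,C\colon Y\to SL_2(\C)$ of trace zero.
\end{proposition}

On a slice domain these factors need not be symmetric, and we have to correct them.

\begin{proposition}\label{units}
Let $g\in\SR(\Omega)$ with $g^s\equiv1$ and $g_v^s\not\equiv0$. Then $g=u*v$, where $u,v\in\SR(\Omega)$ are vectorial and $u^s\equiv v^s\equiv1$.
\end{proposition}

\begin{proof}
Write $G=a+bW$. Call a holomorphic vector--valued map $U$, defined on an open subset of $D$, a \emph{normal} if $U^s=1$ and $\langle U,W\rangle=0$. It suffices to find a symmetric normal $U$ on $D$. Indeed, $U^{-1}G=-aU-bUW$ is then a symmetric vector--valued map with symmetrization $1$.

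If $U$ is a normal and $c$ is a holomorphic scalar function, then $\exp(cW)U$ is a normal. Conversely, on a simply connected domain that avoids $Z$, any two normals $U_1,U_2$ are related in this way. For $U_2U_1^{-1}$ commutes with $W$, so it equals $a_1+b_1W$ with $a_1^2+b_1^2\Delta=1$. Choosing holomorphic $\delta$ and $\vartheta$ with $\delta^2=\Delta$ and $e^{\iota\vartheta}=a_1+\iota b_1\delta$, we may take $c=\vartheta/\delta$.

Apply Proposition~\ref{KS} to $G$ on each component of $D^+$, obtaining $G=BC$. The scalar part of $C=-BG$ is $b\langle B,W\rangle$, and it vanishes. So $U_+=B$ is a normal on $D^+$. On a product domain we extend it by reflection and the proof is complete.

Let $\Omega$ be a slice domain. For $x\in D\cap\R$, let $\varepsilon(x)>0$ be the minimum of $1$ and the distance from $x$ to $Z\cup(\C\setminus D)$. Put
\[
N=\{x+\iota y:\ x\in D\cap\R,\ |y|<\varepsilon(x)\}.
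\]
This open set avoids $Z$, and the components of $N$ and of $N\cap D^\pm$ are simply connected. On $N$ let $E=W/\sqrt\Delta$, with the root positive on $\R$, so that $E$ is symmetric and $E^s=1$. On each component of $N$ solve the linear differential equation
\[
U_0'=-\langle U_0,E'\rangle E,
\]
taking as initial value, at a real point $x_0$, a real unit vector orthogonal to $E(x_0)$. The solution is holomorphic, and it is symmetric by uniqueness. Moreover $\langle U_0,E\rangle'=0$, so $\langle U_0,E\rangle=0$, and then $(U_0^s)'=0$. Thus $U_0$ is a symmetric normal on $N$.

On $N\cap D^+$ we have $U_+=\exp(cW)U_0$ for some holomorphic $c$. The covering $\{D^+,N,D^-\}$ of $D$ has no triple intersections. So the Cousin problem gives holomorphic functions $c_+,c_0,c_-$ on these three sets with
\[
c=c_0-c_+\ \text{ on }N\cap D^+,\qquad c^\#=c_0-c_-\ \text{ on }N\cap D^-.
\]
Averaging $(c_+,c_0,c_-)$ with $(c_-^\#,c_0^\#,c_+^\#)$, we may assume $c_0^\#=c_0$ and $c_-=c_+^\#$. The normals
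\[
\exp(c_+W)U_+,\qquad\exp(c_0W)U_0,\qquad\exp(c_-W)U_+^\#
\]
agree on the overlaps and define a symmetric normal on $D$.
\end{proof}

We can now prove Theorem~\ref{two}. The implication $(b)\Rightarrow(a)$ is trivial, and $(a)\Rightarrow(c)$ follows from \eqref{norm}. Assume $(c)$, and write $g^s=e^{2h}$ with $h$ slice--preserving. If $g_v^s\equiv0$, then $g$ is a single $*$-exponential by Theorem~\ref{main}$(a)$. Otherwise Proposition~\ref{units} gives $e^{-h}g=u*v$. Since $u*u=v*v=-1$, we obtain
\[
g=\exp_*\Big(h+\frac\pi2u\Big)*\exp_*\Big(\frac\pi2v\Big).
\]
On a basic domain $(c)$ always holds, by Lemma~\ref{scalar}. \qed

\subsection{Proof of Theorem \ref{closed} $(a)$}
If $g=\exp_*f$, then $\exp_*(f/m)$ is a $*$-root of order $m$. Conversely, let $G=H_k^{2^k}$ for all $k\geq1$, with stem functions $H_k$. The winding numbers of $G^s$ are divisible by every $2^k$, so they vanish. If $g_v\equiv0$, we conclude by Lemma~\ref{scalar} and Theorem~\ref{main}$(a)$.

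Otherwise $H_k\in\cR(D)$ by Lemma~\ref{commute}, and for the same reason all winding numbers of $\hat G$ on $X$ vanish. So do those of $\hat H_1$, and hence $\hat H_1=e^\ell$ with $\ell$ continuous on $X$. Since $\hat H_1=\overline{\hat H_1\circ\sigma}$, the function $\ell+\overline{\ell\circ\sigma}\in C_\sigma(X)$ is a logarithm of $\hat H_1^2=\hat g$. Theorem~\ref{main}$(b)$ applies. \qed

\subsection{Proof of Theorem \ref{closed} $(b)$}
In this proof, subscripts $n$ number the terms of sequences. Let $G_n=\exp F_n$ converge locally uniformly to $G$, where $g\in\SR^*(\Omega)$. The winding numbers of $G^s$ vanish, because those of the $G_n^s$ do. If $g_v^s\equiv0$, then $g$ has a $*$-logarithm by Theorem~\ref{main}$(a)$.

Otherwise, fix $m\ge1$ and put $H_n=\exp(F_n/m)$. Let $K\subset D$ be a compact set on which $G_v^s\ne0$. For large $n$, the two eigenvalues of $G_n$ are uniformly bounded and uniformly separated on $K$, so the spectral projections of $G_n$ are uniformly bounded there. As $H_n$ commutes with $G_n$, it is a linear combination of these projections. The coefficients are $m$-th roots of the eigenvalues, so $(H_n)$ is bounded on $K$. The zeroes of $G_v^s$ are isolated, and the maximum principle shows that $(H_n)$ is locally bounded on $D$. By Montel's theorem, a subsequence converges to a stem function $H$ with $H^m=G$. By part $(a)$, $g$ has a $*$-logarithm. This proves that $\exp_*\SR(\Omega)$ is closed in $\SR^*(\Omega)$.

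Now let $g$ be any finite product of $*$-exponentials. We show that it can be approximated by such products having no $*$-logarithm. Let $K\subset D$ be a symmetric compact set such that no component of $D\setminus K$ is relatively compact in $D$; these sets exhaust $D$. Choose discs $B\Subset B'\Subset D^+\setminus K$, and an affine coordinate $\zeta$ in which $B$ contains the segment $[-1,1]$. On $B'$ put
\[
T=\zeta+(i+\iota\zeta j).
\]
Here $T^s=1$, the vectorial part has no zeroes, and $\Delta=1-\zeta^2$. Over $[-1,1]$ the associated curve is a circle, along which $\hat T=\zeta\pm\iota\sqrt{1-\zeta^2}$ winds once around the origin. By Theorem~\ref{main}$(b)$, applied to the product domain generated by $B$, the map $T$ has no holomorphic logarithm on $B$.

By Theorem~\ref{two}, applied to the basic product domain generated by $B'$, we have $G^{-1}T=\exp P\exp Q$ with $P,Q$ holomorphic on $B'$. Apply Runge's theorem to the union of $K$, the closure of $B$ and its mirror image, and symmetrize the approximants. This gives stem functions $P_n,Q_n$ on $D$ that tend uniformly to $0$ on $K$ and to $P,Q$ on $B$. Then
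\[
G\,\exp P_n\,\exp Q_n
\]
is a finite product of exponentials, and it tends uniformly to $G$ on $K$ and to $T$ on $B$. By the closedness just proved, for large $n$ it has no holomorphic logarithm on $B$, and hence none on $D$. \qed

\begin{example}
Consider the entire function
\[
g(q)=-\sin^2q+\cos q\,\big((\sin q)i+(\cos q)j+(\sin q)k\big).
\]
Its class has the minimal representative $W=(\sin z)i+(\cos z)j+(\sin z)k$, with $\Delta=2-\cos^2z$. We have $G=H^2$, where
\[
H=\frac{\cos z+W}{\sqrt2}=\exp(zi)\exp\Big(\frac\pi4j\Big),
\]
so $g^s\equiv1$. The zeroes of $\Delta$ are the points $n\pi\pm\iota y_0$, where $n\in\Z$ and $\cosh y_0=\sqrt2$. At each of them $G_0=1$, so $g$ satisfies the necessary condition of \cite{AdF1}.

Along the polygonal path with vertices $\iota y_0$, $0$, $\pi$, $\pi+\iota y_0$, the function $\cos z$ is real and decreases from $\sqrt2$ to $-\sqrt2$. The part of $X$ over this path is a circle, on which
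\[
\hat H=\frac{\cos z\pm\iota\sqrt{2-\cos^2z}}{\sqrt2}
\]
winds once around the origin. Hence $\hat g$ winds twice. By Theorem~\ref{main}$(b)$, the function $g$ has no $*$-logarithm on $\H$, although it has a $*$-square root.
\end{example}

\end{document}
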